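# Sharp bounds for the detection of avoided crossings by the static fidelity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static fidelity, the overlap of eigenstates at two values of a control parameter, is known from numerical work to be a reliable detector of avoided crossings. We prove a quantitative form of this observation for any finite number of levels, any level in the spectrum and any parameter step. Each exceptional point in the complex parameter plane contributes an angle, given by a harmonic measure on the Riemann surface of the eigenvalues. The arccosine of the fidelity differs from the angle of any chosen simple exceptional point by at most the sum of the other angles. The bound contains no small parameter, and both of its sides are attained. A local version, which covers Floquet operators, gives the two-level line shape with an error that does not involve the dimension. We also treat strongly overlapping crossings, the known failure case of the method. Their signal can be suppressed at most by an explicit separation factor, and the contributions of an isolated odd cluster cannot cancel.

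## I. Introduction

The eigenstates of a complex quantum system change mainly at avoided crossings, so a dependable way of locating these is of practical value. Plötz, Lubasch and Wimberger [1] proposed to use the static fidelity and its susceptibility $S_n$, which had been applied earlier to ground states [2]. Wimberger's review [3] reports that this measure finds nearly all avoided crossings, and that it fails only when two of them come too close together. The analytical support is the result for the two-level model $H=\lambda\sigma_z+y\sigma_x$,

$$
S_\pm(\lambda)=\frac18\left(\frac{y}{\lambda^2+y^2}\right)^2, \tag{1}
$$

together with a perturbative correction from a distant third level [1]. For many levels the evidence is numerical.

Avoided crossings are tied to exceptional points, the complex parameter values at which eigenstates coalesce [4,5]. The nonadiabatic coupling has a pole of universal strength there [6], and the divergence of the susceptibility at such points has been studied in non-Hermitian systems [7]. These facts describe a complex neighbourhood of a single point and leave the regular part on the real axis undetermined. On the real axis, the distribution of $S_n$ is known for Gaussian random matrices [8]. There are also upper bounds on the motion of the ground state in terms of the gap [9], recently sharpened by Han and Choi [10]. None of these results guarantees that a given crossing of a many-level system produces a signal.

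In this paper we prove such a guarantee. Its simplest form concerns $H_0+\lambda V$ with simple exceptional points $x_a+iy_a$ in the upper half-plane. With $L_a(\lambda)=y_a/[(\lambda-x_a)^2+y_a^2]$, it reads

$$
\Big|\sum_n\sqrt{2S_n(\lambda)}-L_b(\lambda)\Big|\le\sum_{a\ne b}L_a(\lambda)
$$

for every $b$ and every real $\lambda$. Section II establishes a stronger bound for each level separately and for finite steps. Section III applies it, treats overlapping crossings and shows optimality.

Estimating a derivative by normal derivatives of Green functions is the idea behind Bernstein inequalities for rational functions [11], and our upper bound adapts it. The main new point is the lower bound. It combines Potapov's removal of poles by matrix factors [12] with the self-orthogonality of the eigenvector at an exceptional point.

## II. Static fidelity measure and exceptional points

### A. The Riemann surface of the levels

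Let $H(z)$ be a holomorphic family of $N\times N$ matrices whose discriminant $D(z)=\prod_{m<n}(E_m-E_n)^2$ does not vanish identically. We consider two settings.

* **Global:** $H$ is a polynomial in $z$, Hermitian for real $z$, and $\Omega$ is the upper half-plane. This includes $H_0+\lambda V$.
* **Local:** $H$ is holomorphic near a closed disc $|z-x|\le r$ with real centre, and is Hermitian or unitary for real $z$. The discriminant has no zero on the circle, and $\Omega$ is the upper half of the disc.

A holomorphic family that is normal on the real axis has holomorphic eigenvalues and eigenprojectors $P_n$ near each real point, even at exact crossings ([4], Theorem II.1.10). We label the levels by these analytic branches. In the global setting the projectors are also holomorphic at infinity, by the same theorem applied to $w^{\deg H}H(1/w)$. As in [3], we define

$$
f_n(\lambda,\delta\lambda)=|\langle n(\lambda)|n(\lambda+\delta\lambda)\rangle|,\qquad
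S_n(\lambda)=\lim_{\delta\lambda\to0}\frac{1-f_n}{(\delta\lambda)^2}=\frac14\operatorname{tr}\big[P_n'(\lambda)^2\big]. \tag{2}
$$

Let $X$ be the $N$-sheeted Riemann surface of the eigenvalues over $\Omega$. It may be disconnected. Each point has a local coordinate $s$ with $z-z_0=s^e$, where $e>1$ at branch points. Together with its boundary, $X$ is compact. The boundary consists of the $N$ level curves over the real axis and, in the local setting, of arcs over the semicircle. The formula

$$
P_n=\prod_{m\ne n}\frac{H-E_m}{E_n-E_m} \tag{3}
$$

shows that the eigenprojectors form a single meromorphic matrix function $P$ on $X$.

We call the poles $a\in X$ of $P$ the *exceptional points*. There are finitely many. We write $m_a$ for the order of the pole and $z_a=x_a+iy_a$ for its position. Every branch point is a pole, since otherwise $P(s)P(\exp(2\pi i/e)\,s)=0$ would give $P(0)^2=0$ for a projector of trace one. Crossings between different symmetry sectors create no poles.

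An exceptional point is *simple* if exactly two eigenvalues $E_\pm$ meet there and $(E_+-E_-)^2$ has a simple zero. Then $m_a=1$, see Eq. (11) below. All exceptional points are simple when the zeros of $D$ in $\Omega$ are simple. As is customary [5], we identify an avoided crossing of position $x_a$ and parameter width $y_a$ with a simple exceptional point.

Let $g(p,a)$ be the Green function of $X$. It is harmonic for $p\neq a$, vanishes on the boundary and behaves as $-\log|s|$ at $a$. It is zero on components that do not contain $a$. Put

$$R=2P-1,$$

so that $R^{-1}=R$ and $R$ is unitary on the level curves. Let $v$ be the harmonic function on $X$ with boundary values $\log\|R\|$, where $\|\cdot\|$ is the operator norm. In the global setting $v=0$.

Both $g$ and $v$ extend across the level curves by reflection. If $p_n(\lambda+iy)$ denotes the point of $X$ just above level $n$, we can therefore define the nonnegative functions

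$$
\ell_{na}(\lambda)=\tfrac12\,\partial_y\, g\big(p_n(\lambda+iy),a\big)\Big|_{y=0},\qquad
\beta_n(\lambda)=\tfrac12\,\partial_y\, v\big(p_n(\lambda+iy)\big)\Big|_{y=0}. \tag{4}
$$

Thus $\ell_{na}\,d\lambda/\pi$ is the harmonic measure of level $n$ seen from $a$. Counting sheets with multiplicity, we have

$$
\sum_{p\text{ over }z}g(p,a)=g_\Omega(z,z_a), \tag{5}
$$

because the left side has the singularity and the boundary values that characterize the Green function of $\Omega$. For the half-plane this function is $g_+(z,z_a)=\log|(z-\bar z_a)/(z-z_a)|$, and (5) gives

$$\sum_n\ell_{na}(\lambda)=L_a(\lambda).$$

The weights $\ell_{na}$ therefore divide the Lorentzian of each exceptional point among the levels.

### B. The fidelity bound

Take a step $I=[\lambda,\lambda+\delta\lambda]$ in the interior of the real boundary of $\Omega$, and put $\alpha_{na}=\int_I\ell_{na}$. By (5), $0\le\alpha_{na}\le\pi$.

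**Theorem 1.** *For every level $n$ and every step $I$,*

$$
\arccos f_n\le\sum_a m_a\alpha_{na}+\int_I\beta_n . \tag{6}
$$

*Moreover, for every simple exceptional point $b$,*

$$
\Big|\arccos f_n-\min(\alpha_{nb},\pi-\alpha_{nb})\Big|\le\sum_{a\ne b}m_a\alpha_{na}+\int_I\beta_n . \tag{7}
$$

*In the limit $\delta\lambda\to0$ these become*

$$
\sqrt{2S_n}\le\sum_a m_a\ell_{na}+\beta_n,\qquad
\Big|\sqrt{2S_n}-\ell_{nb}\Big|\le\sum_{a\ne b}m_a\ell_{na}+\beta_n . \tag{8}
$$

*In the global setting $\beta_n=0$.*

In the global setting, a single crossing alone would thus give $f_n=|\cos\alpha_{nb}|$. Every other crossing can change the fidelity angle by no more than its own angle.

### C. Proof of the bound

*Step 1: a distance between unitary matrices.* Define

$$\operatorname{dist}(U,\tilde U)=\max_{\|\xi\|=1}\arccos\operatorname{Re}\langle U\xi|\tilde U\xi\rangle .$$

This is the largest modulus, taken in $[0,\pi]$, of an eigenphase of $U^{-1}\tilde U$. As a maximum of spherical distances it is a metric. It is invariant under left and right multiplication, and it is at most the length $\int\|U'\|$ of any connecting path. In particular,

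$$
\big|\operatorname{dist}(UW,\tilde U\tilde W)-\operatorname{dist}(U,\tilde U)\big|\le\operatorname{dist}(W,\tilde W). \tag{9}
$$

The product of the reflections in two lines is a rotation by twice the angle between them. Hence

$$\operatorname{dist}\big(R_n(\lambda),R_n(\lambda+\delta\lambda)\big)=2\arccos f_n .$$

*Step 2: growth off the axis controls the speed on the axis.* Let $W$ be holomorphic near $I$ and unitary on $I$. Then $W'=iKW$ with $K$ Hermitian, so

$$W(\lambda+iy)=(1-yK)W(\lambda)+O(y^2).$$

For $y>0$, the larger of the two norms $\|W(\lambda+iy)^{\pm1}\|$ is therefore $1+y\|K\|+O(y^2)$. Suppose that $\log\|W^{\pm1}\|\le h$ just above $I$, where $h$ is smooth and vanishes on $I$. It follows that

$$
\|W'(\lambda)\|\le\partial_yh(\lambda). \tag{10}
$$

*Step 3: the structure of a simple exceptional point.* Near $z_b$, let $Q(z)$ be the holomorphic rank-two Riesz projector of the pair $E_\pm$. Put

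$$T=\big[H-\tfrac12(E_++E_-)\big]Q,\qquad \Delta=\tfrac14(E_+-E_-)^2 .$$

Both are holomorphic in $z$, and

$$
T^2=\Delta\,Q,\qquad P=\frac Q2+\frac{T}{2\sqrt\Delta}. \tag{11}
$$

Since $\Delta$ has a simple zero, $T(z_b)\ne0$. Also $T(z_b)^2=0$ and $T=QTQ$, so $T(z_b)$ has rank one. It is thus a nonzero multiple of $|u\rangle\langle w|$, with unit vectors that satisfy

$$\langle w|u\rangle=0,\qquad \langle w|Q(z_b)=\langle w| .$$

In the coordinate $s=(z-z_b)^{1/2}$, the function $Q$ is even and $T/\sqrt\Delta$ is odd. Therefore

$$
R=\frac cs\,|u\rangle\langle w|+\big(Q(z_b)-1\big)+O(s),\qquad c\ne0 . \tag{12}
$$

We read off that $\langle u|R=O(1/s)$, that $\langle w|R=O(s)$, and that $\langle\xi|R=O(1)$ for all $\xi\perp u$.

Introduce the Hermitian matrix

$$J=|u\rangle\langle u|-|w\rangle\langle w| ,$$

whose nonzero eigenvalues are $1$ and $-1$. The three estimates say that $s^JR$ is holomorphic at $s=0$. Its determinant is $\det R=(-1)^{N-1}$, because $\operatorname{tr}J=0$. Hence its inverse is holomorphic at $s=0$ as well.

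*Step 4: removal of the exceptional point.* On $X\setminus\{b\}$ let $G=g(\cdot,b)+i\tilde g$, where $\tilde g$ is a local harmonic conjugate, and set

$$W=e^{-GJ}R .$$

A different choice of $\tilde g$ multiplies $W$ from the left by a constant unitary matrix. The functions $\log\|W^{\pm1}\|$ are therefore single-valued. They are subharmonic away from the exceptional points. They are also subharmonic at $b$ by Step 3, since $e^{-G}$ is $s$ times a nonvanishing holomorphic function there.

Away from $b$ we have $\big|\log\|W^{\pm1}\|-\log\|R\|\big|\le g(\cdot,b)$. Near an exceptional point $a\neq b$ we have $\log\|R\|=m_ag(\cdot,a)+O(1)$. Now put

$$h=\sum_{a\ne b}m_a\,g(\cdot,a)+v .$$

The functions $\log\|W^{\pm1}\|-h$ are subharmonic off a finite set, are bounded above, and tend to zero at the boundary. Their isolated singularities are removable, and the maximum principle [13] gives

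$$
\log\|W^{\pm1}\|\le h\quad\text{on }X . \tag{13}
$$

Choose a branch of $\tilde g$ along the segment $I$ of level $n$. There $W$ is unitary and $R=e^{i\tilde gJ}W$. The Cauchy–Riemann equations give $\partial_\lambda\tilde g=-2\ell_{nb}$. The values of $e^{i\tilde gJ}$ at the two ends of $I$ are thus at distance $2\min(\alpha_{nb},\pi-\alpha_{nb})$.

By (10) and (13), the values of $W$ at the two ends are at distance at most $\int_I\partial_yh$, which is twice the right side of (7). Equation (9) now proves (7). The same argument with $W=R$, and with all exceptional points included in $h$, proves (6). Dividing by $\delta\lambda$ and letting $\delta\lambda\to0$ gives (8). ∎

## III. Applications to the detection of avoided crossings

### A. Lorentzian peaks

In the global setting, summing (8) over the levels gives, for every simple $b$,

$$
\sum_n\sqrt{2S_n}\le\sum_am_aL_a,\qquad
\Big|\sum_n\sqrt{2S_n}-L_b\Big|\le\sum_{a\ne b}m_aL_a . \tag{14}
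$$

The right sides can be estimated from the characteristic polynomial alone. Near any $z_0$, Eq. (3) gives $\prod_n\|P_n(z)\|\le C/|D(z)|$. The product grows as $|z-z_0|^{-\sum m_a}$, where the sum runs over the exceptional points above $z_0$. This sum is therefore at most the order of the zero of $D$ at $z_0$. In particular,

$$M:=\sum_am_a\le\tfrac12\deg D ,$$

which is at most $N(N-1)/2$ for $H_0+\lambda V$.

The first inequality in (14) excludes spurious signals. If $\sqrt{2S_n(\lambda)}\ge\sigma>0$, then some $L_a(\lambda)\ge\sigma/M$, so an exceptional point lies within distance $M/\sigma$ of $\lambda$.

The second inequality guarantees detection. Suppose a continuous function $F$ satisfies $|F-L_b|\le\varepsilon/y_b$ for $|\lambda-x_b|\le y_b$, with $\varepsilon<1/4$. Then $F(x_b)>F(x_b\pm y_b)$, so its maximum on this interval is attained at an interior point $\lambda_*$. At that point $y_bL_b(\lambda_*)\ge1-2\varepsilon$, and hence

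$$
|\lambda_*-x_b|\le2\sqrt\varepsilon\,y_b,\qquad |y_bF(\lambda_*)-1|\le\varepsilon . \tag{15}
$$

Take $F=\sum_n\sqrt{2S_n}$. A crossing then produces a peak whenever the other Lorentzians add up to less than a quarter of its height across its width, and (15) bounds the errors in the position and width read off from that peak.

### B. Large systems and Floquet operators

In a large system the sum in (14) contains many exceptional points that are far away or that belong to other levels. The local setting removes both kinds. It also applies to Floquet operators, such as that of the tilted Bose–Hubbard model in [1,3].

**Corollary.** *In the local setting, let $b$ be a simple exceptional point at $z_b=x+iy$. Assume that its component of $X$ has two sheets and contains no other exceptional point. Let $\kappa$ be the maximum of $\|P\|$ over the semicircle on these two sheets. Then both levels satisfy*

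$$
\left|\sqrt{2S_n(\lambda)}-\frac12\,\frac{y}{(\lambda-x)^2+y^2}\right|\le\frac{\log4\kappa}{r}
\qquad\text{for }|\lambda-x|\le\frac r2 . \tag{16}
$$

*For a Hermitian polynomial family, $\log 4\kappa$ may be replaced by $2M+1$.*

*Proof.* Set $x=0$. On the two sheets $g(\cdot,b)=\frac12g_\Omega(z,iy)$, since the right side has the required singularity and boundary values. For the half-disc,

$$g_\Omega(z,iy)=g_+(z,iy)-g_+(z,ir^2/y).$$

Hence $|\ell_{nb}-L_b/2|\le y/(2r^2)\le1/(2r)$.

A nontrivial projector satisfies $\|1-P\|=\|P\|$ [14], so $\|R\|\le2\kappa$ on the arcs. Thus $v$ is at most $\log2\kappa$ times the harmonic measure of the semicircle, which is $\frac2\pi\arg\frac{r+z}{r-z}$. This gives

$$\beta_n(\lambda)\le\frac2\pi\,\frac{r\log 2\kappa}{r^2-\lambda^2}\le\frac{\log2\kappa}{r}.$$

Equation (16) follows from (8), since $1/2<\log2$.

For a polynomial family, the global form of (13) with $W=R$, combined with (5), gives $\log\|R\|\le\sum_am_ag_+(z,z_a)$. On the semicircle each term is unchanged if $z_a$ is replaced by its inverse point $r^2/\bar z_a$. We may therefore place all the points outside the disc. The sum is then harmonic in $\Omega$ and majorizes $v$. Each of its Lorentzians is at most $2/r$ for $|\lambda|\le r/2$, so $\beta_n\le2M/r$. ∎

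Equation (16) is the two-level formula (1) with a rigorous error. The error contains neither $N$, nor $\|V\|$, nor the energy distance to the other levels. Those levels may have any number of crossings among themselves inside the disc. Their whole influence is contained in the logarithm of the Petermann factor $\kappa^2$.

Put $\varepsilon=2y\log(4\kappa)/r$. If $\varepsilon<1/4$, then (15) shows that each of the two levels has a peak whose height lies between $(1-\varepsilon)^2/(8y^2)$ and $(1+\varepsilon)^2/(8y^2)$.

### C. Overlapping crossings

When several Lorentzians are comparable, the lower bound in (8) can be negative. A signal survives nevertheless. We work in the global setting, assume that all exceptional points are simple, and compare the susceptibility with the two-level line shape of a chosen point $b$:

$$\Phi_n(\lambda)=\frac{8S_n(\lambda)}{L_b(\lambda)^2}.$$

Let $\langle\cdot\rangle_b$ be the average over $n$ and $\lambda$ with the probability measure $\ell_{nb}\,d\lambda/\pi$. Under this measure $\lambda$ has the Lorentzian density $L_b/\pi$.

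We measure the separation of $b$ from the other exceptional points by

$$
\varrho_b=\exp\Big[-2\sum_{a\ne b}g(b,a)\Big]\ \ge\ \prod_{a\ne b}\left|\frac{z_b-z_a}{z_b-\bar z_a}\right| .
$$

The inequality follows from (5), in which $b$ counts twice. The product is the separation constant of Carleson's interpolation theory [15]. Note that $\varrho_b$ is always positive.

**Theorem 2.** *For every $b$, whatever the overlap,*

$$
\langle\log\Phi\rangle_b\ge2\log\varrho_b . \tag{17}
$$

*In particular, $S_n(\lambda)\ge\varrho_b^2L_b(\lambda)^2/8$ for some $n$ and $\lambda$. For each $0<\tau<1$, the window $|\lambda-x_b|\le y_b\cot(\pi\tau/2)$ contains a point at which, for some $n$,*

$$
\sqrt{\Phi_n(\lambda)}\ge\big[\varrho_b\,(\tau/2M)^\tau\big]^{1/(1-\tau)} . \tag{18}
$$

*Proof.* The function $S=\frac14\operatorname{tr}[(dP/dz)^2]$ is meromorphic on $X$ and equals $S_n$ on level $n$. It is regular away from the exceptional points, because these include all branch points. At infinity it is $O(z^{-4})$.

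Differentiate (11) and use $\operatorname{tr}T^2=2\Delta$ and $\operatorname{tr}TT'=\Delta'$. Near each exceptional point $a$ this gives

$$
S=-\frac{\Delta'^2}{32\Delta^2}+O(s^{-3})=-\frac{1+O(s)}{32\,(z-z_a)^2},
$$

which is the universal singularity known from [6].

Continue $L_b$ as $y_b/[(z-z_b)(z-\bar z_b)]$. Then $\Phi=8S/L_b^2$ is regular on the whole boundary, including infinity. It has poles of order at most four in $s$ at the points $a\ne b$, and $\Phi(b)=1$. Hence

$$\log|\Phi|-4\sum_{a\ne b}g(\cdot,a)$$

is subharmonic on the component of $b$. Its value at $b$, which is $2\log\varrho_b$, is at most its boundary average with respect to harmonic measure. This is (17).

Since $\ell_{nb}\le L_b$, the first inequality in (14) gives $\langle\sqrt\Phi\rangle_b\le2M$. The complement of the window has probability $\tau$. By Jensen's inequality it contributes at most $\tau\log(2M/\tau)$ to $\langle\log\sqrt\Phi\rangle_b$. The window contributes at most $(1-\tau)\log\max\sqrt\Phi$, with the maximum taken over the window. Comparison with (17) gives (18). ∎

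### D. Clusters with an odd number of crossings

For a cluster with an odd number of crossings, no separation inside the cluster is needed. To see this we use the determinant of the fidelity matrix

$$\mathcal F_{mn}=|\langle m(\lambda)|n(\lambda+\delta\lambda)\rangle|^2 .$$

We stay in the global setting and assume that $D$ has no real zero. Let $z_k$ be the zeros of $D$ in the upper half-plane, repeated according to multiplicity. Let $\gamma_k=\int_IL_k$ be the angle that the step subtends at $z_k$. Finally, let $\nu$ be the number of zeros with $\gamma_k>\pi/2$. These are the zeros inside the half-disc with diameter $I$.

**Theorem 3.** *For every step,*

$$
\arccos\big[(-1)^\nu\det\mathcal F\big]\le\sum_k\min(\gamma_k,\pi-\gamma_k). \tag{19}
$$

*If $\nu$ is odd and the right side is less than $\pi/2$, then $f_n<1/\sqrt2$ for some $n$.*

*Proof.* The Hermitian matrices form a real Euclidean space with scalar product $\operatorname{tr}AB$. Order the levels by energy. In the $N$th exterior power of this space, the Vandermonde formula gives

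$$
1\wedge H\wedge\dots\wedge H^{N-1}=\sqrt D\;P_1\wedge\dots\wedge P_N .
$$

The orthonormal components $c_i(\lambda)$ of the left side are real polynomials with $\sum c_i^2=D$. This is the classical representation of the discriminant as a sum of squares [16]. The scalar product of the unit vectors $P_1\wedge\dots\wedge P_N$ at the two ends of $I$ is $\det\mathcal F$.

Choose anticommuting Hermitian matrices $\Gamma_i$ with $\Gamma_i^2=1$, and put $Z=\sum c_i\Gamma_i$. Then

$$Z(\bar z)^\dagger Z(z)=D(z),$$

so $U=Z/\sqrt D$ is unitary on the real axis. The anticommutation relations give

$$\operatorname{dist}\big(U(\lambda),\pm U(\lambda+\delta\lambda)\big)=\arccos(\pm\det\mathcal F).$$

Since $D(z_1)=0$, the ranges of $Z(z_1)$ and $Z(\bar z_1)$ are orthogonal. Let $\Pi_1$ be the orthogonal projector onto the first range. Then $(1-\Pi_1)Z$ vanishes at $z_1$ and $\Pi_1Z$ vanishes at $\bar z_1$. Hence

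$$Z=\big[(z-\bar z_1)\Pi_1+(z-z_1)(1-\Pi_1)\big]Z_1$$

with a polynomial $Z_1$ that satisfies $Z_1(\bar z)^\dagger Z_1(z)=D(z)/[(z-z_1)(z-\bar z_1)]$.

We repeat this Potapov step for all zeros. The last factor is a polynomial bounded on the real axis, so it is constant. Thus

$$U(\lambda)=\Big[\prod_k e^{\,i\arg(\lambda-z_k)(1-2\Pi_k)}\Big]U_0 ,$$

with an ordered product and a constant unitary $U_0$.

Across the step, the $k$th factor moves a distance $\gamma_k$. It ends at distance $\pi-\gamma_k$ from the negative of its initial value. Use the second comparison for the $\nu$ zeros inside the half-disc and the first for the others. The triangle inequality and the invariance of the distance give (19).

If $\nu$ is odd and the right side is below $\pi/2$, then $\det\mathcal F<0$. The rows of $\mathcal F$ are nonnegative and sum to one. If all $f_n^2$ were at least $1/2$, Gershgorin's theorem would place every eigenvalue of this real matrix in the closed right half-plane, and its determinant would be nonnegative. ∎

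The right side of (19) is small when the step is centred on the cluster, is long compared with it, and subtends a small total angle at the other zeros. The arrangement inside the cluster plays no role.

### E. Optimality of the bounds

Take any distinct points $z_1,\dots,z_M$ in the upper half-plane and any signs $\epsilon_k=\pm1$. Define

$$
q(\lambda)=\prod_k(\lambda-x_k-i\epsilon_ky_k),\qquad
H_q(\lambda)=\operatorname{Re}q(\lambda)\,\sigma_z+\operatorname{Im}q(\lambda)\,\sigma_x .
$$

All these polynomial Hamiltonians have the same eigenvalues $\pm|q|$. Their exceptional points are simple and lie at the $z_k$, and $\ell_{\pm,k}=L_k/2$. The eigenvectors turn through the angle $\frac12\arg q$, so

$$
\sqrt{2S_\pm}=\frac12\Big|\sum_k\epsilon_kL_k\Big| . \tag{20}
$$

Equal signs attain the upper bound in (8) for every $\lambda$. Reversing only $\epsilon_b$ attains the lower bound wherever that bound is nonnegative. Both sides are thus attained for every configuration of exceptional points, by Hamiltonians with identical spectra.

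For $M=1$, Eq. (17) is an equality. For $M=2$ with opposite signs we have $\varrho_1=|z_1-z_2|/|z_1-\bar z_2|$. Harnack's inequality bounds $L_2/L_1$ and its inverse by $(1+\varrho_1)/(1-\varrho_1)$, so (20) gives

$$\Phi_\pm(\lambda)\le\frac{4\varrho_1^2}{(1-\varrho_1)^2}\qquad\text{for all }\lambda .$$

Two nearly coincident crossings can therefore cancel each other's signal, and the power of $\varrho_b$ in Theorem 2 is the correct one.

The logarithm in (16) is also needed. Conjugate $\lambda\sigma_z+y\sigma_x$ by $e^{i\omega\lambda\sigma_y}$ with $\omega>0$. This leaves the spectrum unchanged and adds exactly $\omega$ to $\sqrt{2S_\pm}$, while $\kappa\le Ce^{2\omega r}$ for $r\ge2y$, with an absolute constant $C$.

Finally, (14) remains sharp within the linear class $H_0+\lambda V$. The $(d+1)\times(d+1)$ symmetric matrix

$$B_{jk}(\lambda)=\delta_{j+k,d+2}-\lambda\,\delta_{j+k,d+3}$$

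has determinant $\pm1$ and $(B^{-1})_{11}=\lambda^d$. Write $H_q$ as a sum of terms $\pm\lambda^d\xi\xi^{T}$ with $\xi\in\mathbb R^2$, and let $A(\lambda)$ be the direct sum of the corresponding blocks $\mp B$. For each $\eta>0$ there is then a constant real matrix $Y$ with

$$H_q(\lambda)=-Y^TA(\eta\lambda)^{-1}Y .$$

After a fixed congruence we may assume that $A(0)$ has simple spectrum. Consider the linear family

$$
H(\lambda)=\begin{pmatrix}0&tY^T\\ tY&A(\eta\lambda)\end{pmatrix}.
$$

The block $A$ is invertible for all complex $\lambda$. On compact sets, second-order perturbation theory [4] therefore gives a holomorphic similarity $1+O(t)$ that takes $H$ to $t^2[H_q+O(t)]\oplus[A+O(t)]$. In particular, $D/t^4$ tends to a constant multiple of the product of the discriminants of $H_q(\lambda)$ and $A(\eta\lambda)$.

Let $t\to0$ and then $\eta\to0$. By Hurwitz's theorem, one simple zero of $D$ tends to each $z_k$ and to each $\bar z_k$. The other zeros, whose number is bounded, go to infinity, and their Lorentzians vanish. The susceptibilities of the block $A(\eta\lambda)$ are $O(\eta^2)$. Hence $\sum_n\sqrt{2S_n}\to|\sum_k\epsilon_kL_k|$, and both sides of (14) are approached.

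## IV. Conclusions

We have shown that the static fidelity of each level is confined between two explicit bounds set by the exceptional points. This replaces the two-level argument of [1,3] by an inequality that holds for any number of levels, and its form for the susceptibility is attained on both sides. It also makes the reported failure case precise. A crossing can lack a peak in the total signal only if the other Lorentzians together reach a quarter of its height within its width. Even then its signal is reduced, in geometric mean, at most by the factor $\varrho_b^2$, and an isolated odd cluster remains visible at a finite step.

These statements are deterministic, and they concern crossings defined through exceptional points. A minimum of the distance between two uncoupled levels is not counted. We have not derived a detection percentage for a particular many-body model or random matrix ensemble. Equation (16) would yield a lower bound on that percentage from the joint statistics of $y/r$ and $\kappa$, and determining these statistics is a natural next step.
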